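\documentclass[a4paper,reqno,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title{A short proof of the small radius asymptotics of the critical time
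in Wiener sausage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attach an independent Wiener sausage of radius $r$ and duration $t$ to each point
of a unit rate Poisson process in $\R^d$, $d\geq4$. Erhard and Poisat proved that,
as $r\to0$, the time at which the union of the sausages begins to percolate is of
order $\sqrt{\log(1/r)}$ if $d=4$ and of order $r^{(4-d)/2}$ if $d\geq5$. We give
a short proof of their theorem which covers all $d\geq4$ at once and needs no
capacities, large deviations or multitype branching processes. For the lower
bound we count chains of sausages, and remove the size bias by covering each path
with two Brownian pieces. For the upper bound we compare the model with oriented
percolation. The orders of magnitude in both bounds come from a single second
moment computation.
\end{abstract}

\section{Introduction}
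\label{S1}

{\it Notation.} We write $\|\cdot\|$ for the Euclidean norm, $\dist$ for the
Euclidean distance between sets, $\cB(z,r)$ for the open ball of center $z$ and
radius $r$, and $\Leb_d$ for Lebesgue measure. If $w$ is a path and $I$ is an
interval, then $w_I=\{w_s\colon s\in I\}$. Under $\P$, with expectation $\E$, the
processes $B$ and $\tB$ are independent standard Brownian motions in $\R^d$
started at the origin. The relation $a\lesssim b$ means that $a\leq cb$ for some
$c\in(0,\infty)$ depending only on $d$, and $a\asymp b$ means that
$a\lesssim b\lesssim a$.

\subsection{Introduction to the model}

Take a Poisson point process $\cE$ on $\R^d$ of intensity $\lambda>0$ and, given
$\cE$, start independent Brownian motions $B^x$ from the points $x\in\cE$. Call
$\bbP$ the resulting law. The \emph{occupied set} is the union of the Wiener
sausages of radius $r$ and duration $t$ around these paths:
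\begin{equation}
\cO_{t,r}=\bigcup_{x\in\cE}\ \bigcup_{0\leq s\leq t}\cB(B^x_s,r).
\end{equation}
Its connected components are the \emph{clusters}, and it \emph{percolates} if one
of them is unbounded. Erhard, Mart\'inez and Poisat~\cite{EMP} showed that for
$d\geq4$ and small $r$ there is a critical time in $(0,\infty)$ such that, almost
surely, $\cO_{t,r}$ percolates after this time and does not percolate before it.
For $\lambda=1$ the critical time is therefore
\begin{equation}
t_c(r)=\inf\{t\geq0\colon\bbP(\cO_{t,r}\text{ percolates})>0\}.
\end{equation}

\subsection{Main Result}

The purpose of this paper is to give a new proof of the main theorem
of~\cite{EP}.

\begin{theorem}[Erhard and Poisat]
\label{thm:main}
For $d\geq4$ and $r\in(0,1)$, put
\begin{equation}
f(r)=\begin{cases}\sqrt{\log(1/r)}&\text{if }d=4,\\
r^{(4-d)/2}&\text{if }d\geq5.\end{cases}
\end{equation}
One can find $c<\infty$ and $r_0\in(0,1)$, depending only on $d$, such that
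$c^{-1}f(r)\leq t_c(r)\leq c\,f(r)$ whenever $r\leq r_0$.
\end{theorem}

\subsection{Discussion}

Item (1) reviews earlier work. Items (2)--(4) describe the present proof and say
which of its ideas are borrowed.

\medskip\noindent\textbf{(1)}
The proof in~\cite{EP} rests on moment and large deviation estimates for the
capacity of a Wiener sausage, with separate arguments for $d=4$ and $d\geq5$. The
closest later results concern finitary random interlacements, a lattice analogue
of the model. Cai and Zhang~\cite{CZ} found the order of the critical intensity,
and Bi, Cai, Li, R\'ath and Zhang~\cite{BCLRZ} found its exact asymptotics for
$d\geq4$. Both papers build on known results about the capacity of the random
walk range and about intersections of walks. R\'ath and Rokob~\cite{RR} give a
general criterion for the absence of percolation in Poisson systems of lattice
animals. It involves the second moment of their size, so it does not detect the
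four-dimensional logarithm.

\medskip\noindent\textbf{(2)}
The main obstacle to the lower bound is a size bias: a sausage which is known to
meet a given set tends to be atypically large. In~\cite{EP} this is handled by a
branching process with infinitely many types. We observe instead that a path
visiting a set is the union of its future after the first visit and its past
before the last visit. The first piece is part of an unconditioned Brownian path
by the strong Markov property, and so is the second by time reversal. The two
pieces overlap and are dependent, but this is irrelevant to a first moment, and
the bias costs only a factor $2$ (Lemma~\ref{lem:chains}). Decomposing at an
entrance time and reversing time are familiar from random
interlacements~\cite{Sz}. We are not aware of an earlier use of this covering to
bound a percolation threshold.

\medskip\noindent\textbf{(3)}
The order of intersection probabilities in four dimensions is classical, see
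Lawler~\cite{La} for walks and Albeverio and Zhou~\cite{AZ} for sausages. We prove
the one bound that we need (Lemma~\ref{lem:kappa}) by the two-parameter
martingale method, which rests on Cairoli's inequality~\cite{Ca} and is taken from
Khoshnevisan~\cite{Kh}. For the upper bound we keep three ideas of~\cite{EP}:
coarse-graining on the diffusive scale along a plane, selecting good paths, and
giving different tasks to the two halves of a path. Rooting each path at its
midpoint makes these tasks independent, and defining goodness through a second
moment lets us reuse the computation made for the lower bound. The comparison with
independent percolation is a standard one, in the manner of Grimmett and
Marstrand~\cite{GM}.

\medskip\noindent\textbf{(4)}
Apart from basic facts on Brownian motion and Poisson processes, and Doob's
inequalities, we use only one result without proof: oriented site percolation in
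the plane has a supercritical phase. It is stated in Section~\ref{S4.1}.

\subsection{Open questions}

Erhard and Poisat ask whether $t_c(r)/f(r)$ converges as $r\to0$. The present
proof does not decide this. Section~\ref{S3} shows that there is no percolation if
a typical sausage meets on average fewer than $1/2$ other sausages. By analogy
with~\cite{BCLRZ}, one expects the critical value of this average to tend to $1$.

\subsection{Outline}

Section~\ref{S2} rescales the radius to one and introduces the contact time of two
paths. The lower bound is proved in Section~\ref{S3} and the upper bound in
Section~\ref{S4}. Two estimates used there are established in Section~\ref{S5}.

\section{Preliminaries on scaling and contact time}
\label{S2}

By Brownian scaling, the set $r^{-1}\cO_{t,r}$ at intensity $1$ has the same law
as $\cO_{T,1}$ at intensity $\lambda$, where
\begin{equation}
\label{eq:scaling}
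\lambda=r^d,\qquad T=t/r^2.
\end{equation}
Let $g(T)=\log(1+T)$ if $d=4$ and $g(T)=1$ if $d\geq5$. Note that
$g(2T)\asymp g(T)$ for $T\geq1$. We shall prove the following statement.

\begin{proposition}
\label{prop:main}
Let $d\geq4$. There are $c_1,c_2\in(0,\infty)$, depending only on $d$, such that
for all $T\geq2$ and all intensities $\lambda>0$:
\begin{itemize}
\item[\rm(i)] if $\lambda T^2/g(T)\leq c_1$, then almost surely $\cO_{T,1}$ does
not percolate;
\item[\rm(ii)] if $\lambda T^2/g(T)\geq c_2$, then $\cO_{T,1}$ percolates with
positive probability.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a>0$, take $t=af(r)$ in \eqref{eq:scaling} and let $r\to0$. Then
$T\to\infty$. The quantity $\lambda T^2/g(T)=r^{d-4}t^2/g(t/r^2)$ equals $a^2$ if
$d\geq5$, and tends to $a^2/2$ if $d=4$. Apply (i) with $a=\sqrt{c_1}$ and (ii)
with $a=2\sqrt{c_2}$. Since $\cO_{t,r}$ increases with $t$, we get
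$\sqrt{c_1}\,f(r)\leq t_c(r)\leq2\sqrt{c_2}\,f(r)$ for all small $r$.
\end{proof}

From now on the radius is $1$ and $T\geq2$. For non-empty compact sets we write
\begin{equation}
A\sim A'\quad\Longleftrightarrow\quad\dist(A,A')<2,
\end{equation}
so that the sausages around two paths $w,w'$ meet if and only if
$w_{[0,T]}\sim w'_{[0,T]}$.

The paths $(B^x)_{x\in\cE}$ form a Poisson process on $C([0,\infty),\R^d)$ with
intensity $\lambda\mu$, where
\begin{equation}
\mu=\int_{\R^d}\P(x+B\in\cdot\,)\,\dd x.
\end{equation}
They may be \emph{re-rooted} at any fixed time $s\in[0,T]$: the image of $\mu$
under
\begin{equation}
\label{eq:reroot}
w\longmapsto\big(w_s,\ (w_{s-u}-w_s)_{0\leq u\leq s},\
(w_{s+u}-w_s)_{0\leq u\leq T-s}\big)
\end{equation}
is the product of $\Leb_d$ and two Wiener measures. Indeed, for $w=x+B$ the last
two entries are independent Brownian motions which do not involve $x$, and for
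fixed $B$ the map $x\mapsto x+B_s$ preserves $\Leb_d$. The case $s=T$ says that
$(w_{T-u})_{0\leq u\leq T}$ and $(w_u)_{0\leq u\leq T}$ have the same distribution
under $\mu$.

Finally, define the \emph{contact time} of two paths and an auxiliary function by
\begin{equation}
L_{S,\rho}(w,w')=\int_{[0,S]^2}\one\{\|w_s-w'_u\|<\rho\}\,\dd s\,\dd u,\qquad
h(S,\rho)=\int_{[0,S]^2}\P(\|B_{a+b}\|<\rho)\,\dd a\,\dd b.
\end{equation}
The next lemma, proved in Section~\ref{S5.1}, is the only step in the proof of
Proposition~\ref{prop:main} where $d=4$ differs from $d\geq5$.

\begin{lemma}
\label{lem:second}
For all $S\geq1$ and $\rho\in[1,3]$, we have $h(S,\rho)\asymp g(S)$ and
\begin{equation}
\label{eq:second}
\int_{\R^d}\E\big[L_{S,\rho}(B,x+\tB)^2\big]\,\dd x\lesssim S^2g(S).
\end{equation}
\end{lemma}

\section{Proof of the lower bound}
\label{S3}

For a non-empty compact set $A$ and $n\geq1$, consider the measure of the chains
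of $n$ paths issued from $A$,
\begin{equation}
F_n(A)=\mu^{\otimes n}\big\{(w^1,\dots,w^n)\colon
A\sim w^1_{[0,T]}\sim\dots\sim w^n_{[0,T]}\big\}\in[0,\infty].
\end{equation}
The function $F_n$ is translation invariant and non-decreasing. It is also
subadditive, because $A\cup A'\sim K$ implies $A\sim K$ or $A'\sim K$. Set
\begin{equation}
\kappa=\E\big[F_1(B_{[0,T]})\big]
=\int_{\R^d}\P\big(B_{[0,T]}\sim x+\tB_{[0,T]}\big)\,\dd x.
\end{equation}
Thus $\lambda\kappa$ is the mean number of sausages met by a typical one. We need
two lemmas. The proof of the first is postponed to Section~\ref{S5.2}.

\begin{lemma}
\label{lem:kappa}
We have $\kappa\lesssim T^2/g(T)$.
\end{lemma}

\begin{lemma}
\label{lem:chains}
For all $n\geq1$, we have $\E[F_n(B_{[0,T]})]\leq2^{n-1}\kappa^n$.
\end{lemma}

\begin{proof}
Fix $A$ and let $H=\{w\colon A\sim w_{[0,T]}\}$, so that $\mu(H)=F_1(A)$. Define
\[
\tau=\inf\{s\geq0\colon\dist(w_s,A)<2\},\qquad
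\sigma=\sup\{s\leq T\colon\dist(w_s,A)<2\}.
\]
The entrance time $\tau$ of an open set is a stopping time for the
right-continuous filtration, and $H=\{\tau<T\}$ by continuity of $w$. On $H$ we
have $\tau\leq\sigma$, and hence $w_{[0,T]}=w_{[\tau,T]}\cup w_{[0,\sigma]}$. Time
reversal on $[0,T]$ preserves $\mu$ and $H$, and exchanges these two pieces. By
subadditivity and then monotonicity,
\begin{equation}
\begin{aligned}
F_{n+1}(A)=\int_HF_n(w_{[0,T]})\,\mu(\dd w)
&\leq\int_H\big(F_n(w_{[\tau,T]})+F_n(w_{[0,\sigma]})\big)\,\mu(\dd w)\\
&=2\int_HF_n(w_{[\tau,T]})\,\mu(\dd w)
\leq2\int_HF_n(w_{[\tau,\tau+T]})\,\mu(\dd w).
\end{aligned}
\end{equation}
Apply the strong Markov property at $\tau$, for each starting point, and use the
translation invariance of $F_n$. This gives
\begin{equation}
F_{n+1}(A)\leq2\,F_1(A)\,\E\big[F_n(B_{[0,T]})\big].
\end{equation}
Taking $A=\tB_{[0,T]}$ and averaging, we obtain
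$\E[F_{n+1}(B_{[0,T]})]\leq2\kappa\,\E[F_n(B_{[0,T]})]$. The lemma follows by
induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(i)]
By Lemma~\ref{lem:kappa} we may choose $c_1$ so that the hypothesis forces
$2\lambda\kappa<1$. Let $y\in\R^d$. The $n$-th factorial moment measure of a
Poisson process is the $n$-th power of its intensity~\cite[Chapter~4]{LP}. Hence
the mean number of $n$-tuples of distinct paths of the process with
$\{y\}\sim w^1_{[0,T]}\sim\dots\sim w^n_{[0,T]}$ equals
\begin{equation}
\lambda^nF_n(\{y\})=\lambda^nF_n(\{0\})
\leq\lambda^n\,\E\big[F_n(B_{[0,T]})\big]\leq(2\lambda\kappa)^n.
\end{equation}
This is summable in $n$. Almost surely, then, only finitely many such chains start
from each $y\in\Q^d$.

Sausages are open and connected. Consequently every cluster contains a point
$y\in\Q^d$, and each of its sausages is the last one in a chain as above. Every
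cluster is therefore a finite union of sausages, and so is bounded.
\end{proof}

\section{Proof of the upper bound}
\label{S4}

\subsection{Coarse-graining procedure}
\label{S4.1}

Let $S=T/2\geq1$. Re-rooting at time $S$, as in \eqref{eq:reroot}, turns the paths
into a Poisson process of triples $(x,\beta,\omega)$. Here the \emph{midpoints}
$x$ have intensity $\lambda$, and the marks $\beta,\omega$ are independent
Brownian motions on $[0,S]$ started at $0$. The range of a path is the union of
its \emph{tail} $x+\beta_{[0,S]}$ and its \emph{head} $x+\omega_{[0,S]}$. We shall
attach each new path by its tail to the head of an earlier one.

\medskip\noindent{\it Definitions.}
Put $Q(\omega)=\int_{\R^d}\E[L_{S,2}(\omega,x+\tB)^2]\,\dd x$. We call $\omega$,
and any triple $(x,\beta,\omega)$, \emph{good} if
\begin{equation}
\label{eq:good}
\max_{s\leq S}\|\omega_s\|\leq2\sqrt{dS}\qquad\text{and}\qquad
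Q(\omega)\leq4\,\E[Q(B)].
\end{equation}
By the inequalities of Doob and Markov respectively, each condition fails for
$\omega=B$ with probability at most $1/4$. Thus $\P(B\text{ is good})\geq1/2$.

Identify the quadrant $\N_0^2=\{0,1,2,\dots\}^2$ with
$\N_0^2\times\{0\}^{d-2}$, and associate with each site $z\in\N_0^2$ the cube
$\Lambda_z=\sqrt S\,(z+[0,1)^d)$. These cubes are disjoint. A triple
\emph{belongs to} $z$ if its midpoint lies in $\Lambda_z$. The \emph{level} of
$z=(z_1,z_2)$ is $z_1+z_2$, and its \emph{parents} are those of $z-(1,0)$ and
$z-(0,1)$ which lie in $\N_0^2$. The following lemma is proved in
Section~\ref{S4.2}.

\begin{lemma}
\label{lem:step}
There is $c_3>0$, depending only on $d$, with the following property. Let $z$ be a
parent of $z'$, let $y\in\Lambda_z$ and let $\omega$ be a fixed good path. Then
the number of good triples which belong to $z'$ and whose tail $K$ satisfies
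$K\sim y+\omega_{[0,S]}$ is a Poisson variable with mean at least
$c_3\lambda T^2/g(T)$.
\end{lemma}

\noindent{\it Construction of the cluster.}
Level by level, we declare certain sites \emph{reached} and give each of them a
good triple as its \emph{representative}. Whenever a choice is needed we take the
first candidate, ordering sites and midpoints lexicographically.

\smallskip\noindent\textbf{Initialisation:} The origin is reached if some good
triple belongs to it, and one such triple is then its representative. This event
has positive probability.

\smallskip\noindent\textbf{Iteration:} Suppose that the levels up to $n$ have been
treated. We \emph{test} each site $z'$ of level $n+1$ which has a reached parent,
as follows. Choose such a parent and let $A$ be the head of its representative.
If some good triple belonging to $z'$ has a tail $K$ with $K\sim A$, then $z'$ is
reached, and one such triple is its representative.

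\smallskip
The sausages of the representatives form a connected set which meets the cube of
every reached site. So $\cO_{T,1}$ percolates if infinitely many sites are
reached.

We now recall the fact about oriented site percolation that we need. Let the
origin be open, and let the other sites of $\N_0^2$ be open independently with
probability $p>3/4$. Then with positive probability there is an infinite sequence
of open sites, starting at the origin, in which each site is a parent of the next.
The value $3/4$ is due to Liggett~\cite{Li}. Any value below $1$ would do, and
such a value is provided by the classical contour argument~\cite{Du}.

\begin{proof}[Proof of Proposition~\ref{prop:main}(ii)]
Let $p=4/5$ and choose $c_2$ so that $1-e^{-c_2c_3}\geq p$. Let $(U_z)$ be
independent uniform variables on $[0,1]$, independent of the triples. Write
$\cG_n$ for the $\sigma$-field generated by the triples and the variables $U_z$
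of the sites of level at most $n$.

Triples belonging to different sites are independent. Hence, given $\cG_n$, the
tests at level $n+1$ are independent, and by Lemma~\ref{lem:step} a tested site
$z$ is reached with conditional probability $q_z\geq p$. Call a tested site
\emph{open} if it is reached and $U_z\leq p/q_z$. Call an untested site $z\neq0$
open if $U_z\leq p$. Given $\cG_n$, the sites of level $n+1$ are then open
independently with probability exactly $p$. It follows that all sites $z\neq0$ are
open independently with probability $p$, and independently of $\cG_0$.

With positive probability, therefore, the origin is reached and starts an infinite
oriented sequence of open sites. An open site with a reached parent is reached, so
all sites of this sequence are reached, and $\cO_{T,1}$ percolates.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}
\label{S4.2}

The two marks of a triple are independent, and goodness involves only the second
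one. The number in question is thus Poisson with mean
$\lambda\,\P(B\text{ is good})\,m\geq\lambda m/2$, where
\begin{equation}
m=\int_{\Lambda_{z'}}\P\big(x+\tB_{[0,S]}\sim y+\omega_{[0,S]}\big)\,\dd x.
\end{equation}
Let $L_x=L_{S,2}(y+\omega,x+\tB)$. The event in the integral occurs whenever
$L_x>0$.

Let $x\in\Lambda_{z'}$ and $s\leq S$. Since $\|x-y\|\leq2\sqrt{dS}$, the first
condition in \eqref{eq:good} shows that
$\cB(y+\omega_s,2)\subseteq\cB(x,6\sqrt{dS})$. For $u\in[S/2,S]$, the density of
$x+\tB_u$ on this ball is at least $(2\pi S)^{-d/2}e^{-36d}$. Integrating over $s$
and $u$ gives $\E[L_x]\gtrsim S^{2-d/2}$. As $\Leb_d(\Lambda_{z'})=S^{d/2}$, the
Cauchy--Schwarz inequality for the measure $\dd x\otimes\P$ yields
\begin{equation}
S^4\lesssim\Big(\int_{\Lambda_{z'}}\E[L_x]\,\dd x\Big)^2
\leq m\int_{\R^d}\E[L_x^2]\,\dd x=m\,Q(\omega)\lesssim m\,S^2g(S).
\end{equation}
The last step uses the second condition in \eqref{eq:good} and the bound
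\eqref{eq:second}. Hence $m\gtrsim S^2/g(S)\asymp T^2/g(T)$. \qed

\section{Contact time estimates}
\label{S5}

Set $X_{s,u}=B_s-\tB_u$. Then $X_{s,u}-X_{s',u'}$ has the law of
$B_{|s-s'|+|u-u'|}$, and
\begin{equation}
\label{eq:LX}
L_{S,\rho}(B,x+\tB)=\int_{[0,S]^2}\one\{\|X_{s,u}-x\|<\rho\}\,\dd s\,\dd u.
\end{equation}

\subsection{Second moment estimate. Proof of Lemma~\ref{lem:second}}
\label{S5.1}

Uniformly in $v\geq0$ and $\rho\in[1,6]$, the Gaussian density gives
$\P(\|B_v\|<\rho)\asymp(1+v)^{-d/2}$. Substituting $v=a+b$ in the definition of
$h$, we find
\begin{equation}
\int_0^S\frac{v\,\dd v}{(1+v)^{d/2}}\ \lesssim\ h(S,\rho)\ \lesssim\
\int_0^{2S}\frac{v\,\dd v}{(1+v)^{d/2}}.
\end{equation}
For $S\geq1$ both integrals are of order $g(S)$. So $h(S,\rho)\asymp g(S)$ for all
$\rho\in[1,6]$.

Now let $\rho\in[1,3]$. Square \eqref{eq:LX} and integrate in $x$ first. The left
side of \eqref{eq:second} becomes
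\begin{equation}
\begin{aligned}
&\int_{[0,S]^4}\E\Big[\Leb_d\big(\cB(X_{s,u},\rho)\cap\cB(X_{s',u'},\rho)\big)\Big]
\,\dd s\,\dd u\,\dd s'\,\dd u'\\
&\qquad\lesssim\int_{[0,S]^4}\P\big(\|B_{|s-s'|+|u-u'|}\|<2\rho\big)
\,\dd s\,\dd u\,\dd s'\,\dd u'\ \leq\ 4S^2h(S,2\rho).
\end{aligned}
\end{equation}
This is of order $S^2g(S)$, as required. \qed

\subsection{Intersection estimate. Proof of Lemma~\ref{lem:kappa}}
\label{S5.2}

Fix $x\in\R^d$ and let $L=L_{2T,3}(B,x+\tB)$. For $s,u\in[0,\infty]$, let
$\cF_{s,u}$ be generated by $B$ up to time $s$ and $\tB$ up to time $u$, and put
$M_{s,u}=\E[L\mid\cF_{s,u}]$. All suprema below are over rational times in
$[0,T]$.

We first recall the proof of Cairoli's inequality. Since $B$ and $\tB$ are
independent, their future increments may be integrated out one after the other.
With $N=\sup_sM_{s,\infty}$, this gives
$M_{s,u}=\E[M_{s,\infty}\mid\cF_{\infty,u}]\leq\E[N\mid\cF_{\infty,u}]$. Doob's
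$L^2$ inequality, applied in $u$ and then in $s$, shows that
\begin{equation}
\label{eq:cairoli}
\E\Big[\sup_{s,u}M_{s,u}^2\Big]\leq4\,\E[N^2]\leq16\,\E[L^2].
\end{equation}

Next, let $s,u\in[0,T]$. On the event $\{\|X_{s,u}-x\|<2\}\in\cF_{s,u}$, formula
\eqref{eq:LX} and the triangle inequality give
\begin{equation}
L\geq\int_{[0,T]^2}\one\{\|X_{s+a,u+b}-X_{s,u}\|<1\}\,\dd a\,\dd b.
\end{equation}
The right side is independent of $\cF_{s,u}$ and has mean $h(T,1)$. Thus
$M_{s,u}\geq h(T,1)$ almost surely on this event. By continuity of the paths, the
union of these events over rational $s,u\in[0,T]$ is
$\{B_{[0,T]}\sim x+\tB_{[0,T]}\}$. Therefore \eqref{eq:cairoli} implies
\begin{equation}
\P\big(B_{[0,T]}\sim x+\tB_{[0,T]}\big)\leq\frac{16\,\E[L^2]}{h(T,1)^2}.
\end{equation}
Integrating over $x$ and using Lemma~\ref{lem:second}, we conclude that
$\kappa\lesssim T^2g(2T)/g(T)^2\asymp T^2/g(T)$. \qed

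\end{document}
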